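\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Counting group actions on Riemann surfaces]
{The number of finite group actions on Riemann surfaces of genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(g)$ be the number of topological types of finite group actions on compact Riemann surfaces of genus $g$, that is, the number of conjugacy classes of finite subgroups of the mapping class group. We give an asymptotic formula for $\log T(g)$, valid for all $g$, which depends on the divisors of $g-1$. In particular, $T(g)=4^{(1+o(1))\sqrt{2g}}$ unless small primes contribute a factor of order at least $\sqrt g$ to $g-1$, and the largest values are $4^{(2+o(1))\sqrt g}$. In every large genus, all but an exponentially small proportion of the actions are by abelian groups.
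\end{abstract}

\maketitle

\section{\bf Introduction}

The groups of automorphisms of compact Riemann surfaces of a given genus $g\geq2$ fall into finitely many topological types, and a basic problem of the subject is to describe them. Lists are available for small $g$ \cite{Bre,Bro2}. Beyond that range, progress has come from restricting both the group and the arithmetic of $g-1$. Thus Belolipetsky and Jones \cite{BJ} showed that if $\lambda>6$ and $g-1$ is a sufficiently large prime $p$, then the groups of order at least $\lambda(g-1)$ form six families. Izquierdo, Jones and Reyes-Carocca \cite{IJR} went on to treat the groups of order divisible by $p$. Here we allow all groups and all genera, and ask how long the complete list is and what a typical entry looks like.

Two actions are {\it equivalent\/} if they are conjugate under an orientation-preserving homeomorphism. Let $T(g)$ be the number of equivalence classes in genus $g$. This is also the number of conjugacy classes of finite subgroups of the mapping class group \cite{Bro1,Ke}. Up to a negligible error, it is the number of strata in the equisymmetric stratification of the moduli space (see Section~5).

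Anderson and Wootton \cite{AW} proved that $T(g)$ grows at least quadratically. There are exact counts for certain abelian groups \cite{BW,Ll}, from which larger lower bounds can be extracted. Schlage-Puchta and Wolfart \cite{SW} showed that the number of quasiplatonic surfaces of genus at most $g$ has growth type $g^{\log g}$. We know of no earlier determination of the growth of $T(g)$ itself.

Our answer is expressed in terms of abelian groups. Let $A$ be a finite abelian group with invariant factors $e,e_2,\ldots$, each dividing the one before, where $e_2=1$ if $A$ is cyclic. Put
$$
\nu(A)=\begin{cases}|A|/2e&\text{if $e$ is even and $e/e_2$ is odd,}\\ |A|/e&\text{otherwise.}\end{cases}
$$
This is the invariant introduced by Kulkarni \cite{Ku}. We call $A$ {\it admissible\/} for $g$ if $\nu(A)$ divides $g-1$. Writing $o(x)$ for the order of a group element $x$, and $f(t)=-\log(1-\exp(-t))$, we define
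$$
\Phi_A(g)=\inf_{s>0}\Bigl\{\frac{2gs}{|A|}+\sum_{1\neq x\in A}f\Bigl(s-\frac{s}{o(x)}\Bigr)\Bigr\},
\qquad
\Phi(g)=\max_{A\ {\rm admissible}}\Phi_A(g).
$$
Our main result is the following.

\begin{theorem}\label{T1}
There is a constant $\delta>0$ such that, for all sufficiently large $g$,
\begin{itemize}
\item[\rm(a)] $\log T(g)=\Phi(g)+O(g^{1/3}\log^5g)$;
\item[\rm(b)] at most $T(g)^{1-\delta}$ of the classes consist of actions of non-abelian groups.
\end{itemize}
\end{theorem}

The main term has order $\sqrt g$. The next result shows how it depends on $g-1$. An integer is {\it $y$-smooth\/} if it has no prime factor greater than $y$.

\begin{theorem}\label{T2}
Define $c(g)$ by $T(g)=4^{c(g)\sqrt g}$.
\begin{itemize}
\item[\rm(a)] The set of limit points of $c(g)$ as $g\to\infty$ is the interval $[\sqrt2,2]$. The limit is $2$ along the sequence $g=4^k+1$.
\item[\rm(b)] Along a sequence of genera tending to infinity, $c(g)\to\sqrt2$ if and only if, for each fixed $y$, the largest $y$-smooth divisor of $g-1$ is $o(\sqrt g)$.
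\item[\rm(c)] If $g-1$ is squarefree, and in particular if it is prime, then
$$T(g)=4^{\sqrt{2g}+O(g^{1/3}\log^5g)}.$$
\end{itemize}
\end{theorem}

The chief difficulty is to bound the number of actions of an arbitrary group $G$ with given {\it branching data}. By this we mean the genus $h$ of the quotient surface, together with the multiset of conjugacy classes of the local monodromy elements. For fixed $G$ there are precise results when the multiplicities of the classes are large, due to Conway and Parker (see \cite{FV,EVW}), and when $h$ is large \cite{CLP,DT}. These do not apply here: in the dominant range both $|G|$ and the number of branch points have order $\sqrt g$, so a typical class may occur only a few times. We therefore prove a bound with no stability hypothesis.

\begin{theorem}\label{T3}
A group of order $n\geq2$ has at most $\exp\bigl(O(n^{2/3}\log^3n)\bigr)$ inequivalent actions with any given branching data. The implied constant is absolute.
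\end{theorem}

The proof borrows three ideas: the conjugation of blocks with product $1$, from the Conway--Parker argument; the removal of trivial handles, as in \cite{DT}; and the greedy construction of many subproducts, due to Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}.

\section{\bf Preliminaries}

We first recall the description of actions by generating vectors; see \cite{Bro2} for details. An action of a group $G$ of order $n$ in genus $g$ is given by a surface-kernel epimorphism from a Fuchsian group onto $G$. Equivalently, it is given by a vector $(a_1,b_1,\ldots,a_h,b_h,c_1,\ldots,c_r)$ of elements generating $G$, with
$$\prod_{i=1}^h[a_i,b_i]\prod_{j=1}^rc_j=1,\qquad c_j\neq1,$$
where $[a,b]=aba^{-1}b^{-1}$, such that
\begin{equation}\label{RH}
2g-2=n\Bigl(2h-2+\sum_{j=1}^rw(c_j)\Bigr),\qquad w(x)=1-\frac1{o(x)}.
\end{equation}
We call $w(x)$ the {\it weight\/} of $x$, or of its conjugacy class. For $x\neq1$ it lies in $[\frac12,1)$. The branching data are $h$ and the multiset of classes of the $c_j$. If two vectors give equivalent actions, then their branching data differ by an automorphism of $G$.

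Let $T_G(g)$ be the number of classes of actions in genus $g$ by groups isomorphic to $G$. Hurwitz's bound gives $n\leq84(g-1)$. By Pyber's theorem \cite{Py} there are at most $\exp(O(\log^3g))$ groups of such orders. Also $|{\rm Aut}\,(G)|\leq n^{\log_2n}$. Implied constants are absolute unless they depend on a parameter which has been fixed, and we assume throughout that $g$ is large.

For $N,R>0$ put
$$\varphi(N,R)=\inf_{s>0}\{sR+Nf(s)\}=(N+R)\log(N+R)-N\log N-R\log R.$$
This function is increasing in each variable, concave, and homogeneous of degree $1$. Write $\varphi(N,R)=\sqrt{NR}\,\psi(R/N)$. Then $\psi(\rho)=\psi(1/\rho)$, $\psi(1)=2\log2$, and $\psi(\rho)\to0$ as $\rho\to0$ or $\infty$.

The function $\kappa(u)=(1-u)\log(1-u)-u\log u$ is strictly concave on $[0,\frac12]$ and vanishes at both ends, so it is positive in between. Since $\psi'(\rho)$ has the sign of $-\kappa(1/(1+\rho))$, the function $\psi$ is strictly decreasing for $\rho\geq1$. Since $\log u\,\log(1-u)$ has derivative $\kappa(u)/u(1-u)$, its maximum is at $u=\frac12$, and so
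\begin{equation}\label{fbound}
f(t)\leq(\log2)^2/t\qquad(t>0).
\end{equation}

For any group $G$ of order $n\geq2$, with $C$ ranging over its non-identity conjugacy classes, define
$$\Psi_G(y)=\inf_{s>0}\Bigl\{sy+\sum_Cf(sw(C))\Bigr\},\qquad
\Phi_G(g)=\Psi_G(2g/n),\qquad \sigma(G)=\frac1n\sum_C\frac1{w(C)}.$$
Let $M_G(y)$ be the number of multisets of such classes with total weight at most $y$. We write $k(G)$ for the number of conjugacy classes of $G$, $\tau$ for the divisor function, and
$$L=2\log2\cdot\sqrt{2g}.$$

\begin{lemma}\label{basic}
Let $G$ have order $n\geq2$ and exponent $e$, and let $0<y\leq y'$. Then
\begin{itemize}
\item[\rm(a)] $\Psi_G(y)\leq\Psi_G(y')\leq(y'/y)\Psi_G(y)$;
\item[\rm(b)] $\Psi_G(y)-O(\tau(e)\log(n+y))\leq\log M_G(y)\leq\Psi_G(y)$;
\item[\rm(c)] $\Phi_G(g)\leq\sqrt{\sigma(G)}\,L\leq\sqrt2\,L$;
\item[\rm(d)] $\Phi_G(g)\leq\varphi(k(G),4g/n)\leq2\sqrt g\,\psi(4g/n^2)$;
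\item[\rm(e)] if $G$ is abelian, then
$$\varphi\Bigl(n-1,\frac{2g}{n(1-1/e)}\Bigr)\leq\Phi_G(g)\leq\varphi\Bigl(n,\frac{2g}n\Bigr)+\frac{2n\tau(e)}e.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. The sum of $\exp(-s\cdot{\rm weight})$ over all multisets is $\exp\sum_Cf(sw(C))$, which gives the upper bound in (b).

For the lower bound, let $s$ attain the infimum. For each element order $m>1$ let $N_m$ be the number of classes of that order, and put $w_m=1-1/m$ and $R_m=N_m/(\exp(sw_m)-1)$. Differentiation gives $\sum w_mR_m=y$ and $\Psi_G(y)=\sum\varphi(N_m,R_m)$. Choosing $\lfloor R_m\rfloor$ classes of each order $m$, we obtain
$$M_G(y)\geq\prod_m\binom{N_m+\lfloor R_m\rfloor-1}{\lfloor R_m\rfloor}.$$
By Stirling's formula the logarithm of each factor is $\varphi(N_m,R_m)-O(\log(n+y))$.

Part (c) follows from \eqref{fbound} on optimising $s$. Part (d) and the lower bound in (e) follow from $\frac12\leq w(C)\leq1-1/e$.

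Finally $|f'(t)|\leq1/t$, so $f(sw)-f(s)\leq-\log w\leq2(1-w)$ for $\frac12\leq w\leq1$. An abelian group has a direct factor $C_e$, so for $m\mid e$ it has at most $mn/e$ elements of order dividing $m$. Hence $\sum_x1/o(x)\leq n\tau(e)/e$, which gives the upper bound in (e).
\end{proof}

By (d), the maximum defining $\Phi(g)$ exists. We will often use the following consequence of (d): if $\Phi_G(g)\geq L/2$, then $|G|\asymp\sqrt g$.

\section{\bf Existence results}

In this section we construct the actions which account for the main term. For a vector in a group of exponent $e$, equation \eqref{RH} reads
\begin{equation}\label{J}
2g-2=\frac ne\,J,\qquad J=e(2h-2)+\sum_j\Bigl(e-\frac e{o(c_j)}\Bigr)\in{\bf Z}.
\end{equation}
Call an abelian group {\it special\/} if $e$ is even and $e/e_2$ is odd. We write abelian groups additively in this section. The following is a case of Kulkarni's congruence \cite{Ku}.

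\begin{lemma}\label{cong}
If $A$ is abelian and not special, then $J$ is even whenever $\sum c_j=0$. Consequently every abelian group acting in genus $g$ is admissible for $g$.
\end{lemma}

\begin{proof}
If $e$ is odd then every term of $J$ is even. If $e/e_2$ is even, then $e/o(c_j)$ is odd precisely when the coordinate of $c_j$ in the factor $C_e$ is odd, and this happens for an even number of $j$. The last assertion now follows from \eqref{J}.
\end{proof}

\begin{proposition}\label{lower}
Let $A$ be admissible for $g$, of order $n$ with $2\leq n\leq\sqrt g\log^2g$, and suppose that $n$ is $g^{1/4}$-smooth. Then
$$\log T_A(g)\geq\Phi_A(g)-O(g^{1/4}\log^3g).$$
\end{proposition}

\begin{proof}
Put $y=2g/n$ and $K=\lceil(2g^{1/4}+1)\log_2n\rceil+4$, so that $K<y$. Take any multiset of non-zero elements of $A$ with weight at most $y-K$. We will complete it to the branching data of an action in genus $g$ by adding at most $K$ elements.

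First add at most $\log_2n$ generators of $A$, and then at most one element to make the sum zero. Let $J_0$ be the current value of $J$ with $h=0$. Let $J_1=(2g-2)e/n$, which is an integer because $A$ is admissible.

If $A$ is not special, then both $J_0$ and $J_1$ are even. If $A$ is special, it contains $C_t\times C_t$, where $t$ is the $2$-part of $e$. It then has three elements of order $t$ with sum zero, and adding them changes the parity of $J_0$. In either case we can arrange that $J_1-J_0$ is even.

Adding a pair $x,-x$ of order $m>1$ changes $J_0$ by $-2e/m$ modulo $2e$. Choose a chain of divisors $1=m_0\mid m_1\mid\cdots\mid m_l=e$ with prime ratios. Every residue modulo $e$ has the form $\sum u_ie/m_i$ with $0\leq u_i<m_i/m_{i-1}\leq g^{1/4}$. Thus after adding at most $g^{1/4}\log_2n$ pairs we have $J_1\equiv J_0$ mod~$(2e)$.

The total weight is now at most $y$, so $J_0\leq J_1$. Taking $h=(J_1-J_0)/2e$ and $a_i=b_i=0$, we obtain a generating vector in genus $g$.

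Each completed multiset comes from at most $n^K$ initial ones, and equivalent actions have data related by ${\rm Aut}\,(A)$. Hence
$$T_A(g)\geq M_A(y-K)\,n^{-K-\log_2n}.$$
By Lemma~\ref{basic}(a) and (c),
$$\Psi_A(y-K)\geq(1-K/y)\Phi_A(g)=\Phi_A(g)-O(K\log^2g).$$
The result follows from Lemma~\ref{basic}(b), since $\tau(e)\leq2\sqrt n$.
\end{proof}

\begin{corollary}\label{cor}
We have $\Phi(g)\geq L-O(g^{1/4})$ and $\log T(g)\geq\Phi(g)-O(g^{1/3})$.
\end{corollary}

\begin{proof}
Choose $k$ with $2g^{1/4}\leq2^k<4g^{1/4}$, and let $n$ be the least multiple of $2^k$ exceeding $\sqrt{2g}$. Then $n$ is $g^{1/4}$-smooth, and $n=\sqrt{2g}+O(g^{1/4})$. The cyclic group $C_n$ is admissible, and by Lemma~\ref{basic}(e)
$$\Phi_{C_n}(g)\geq\varphi(n-1,2g/n)=L-O(g^{1/4}).$$
This proves the first assertion. With Proposition~\ref{lower}, it also gives $\log T(g)\geq L-O(g^{1/3})$.

Now let $A$ attain $\Phi(g)$, so that $|A|\asymp\sqrt g$. If its exponent $e$ is at most $g^{1/4}$, apply Proposition~\ref{lower} to $A$. Otherwise Lemma~\ref{basic}(e) and the estimate $\tau(e)=O(e^{1/5})$ give $\Phi(g)\leq L+O(g^{3/10})$, and the previous bound suffices.
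\end{proof}

\section{\bf Proof of Theorem~3}

Fix a group $G$ of order $n\geq2$, and write $x^z=z^{-1}xz$. An {\it item\/} is either a {\it point\/} $c\in G\setminus\{1\}$ or a {\it handle\/} $(a,b)\in G^2$. Its {\it boundary\/} is $\partial c=c$ or $\partial(a,b)=[a,b]$. The {\it letters\/} of a point $c$ consist of $c$ alone, and those of a handle $(a,b)$ are $a$ and $ab$.

A {\it string\/} is a sequence of items, and its boundary is the ordered product of their boundaries. Substrings are always consecutive, and conjugation acts entry by entry. Thus a generating vector is a string with boundary $1$ whose letters generate $G$.

We use the following {\it moves\/} and their inverses. Here $\alpha$ and $\beta$ are items and $U$ is a string. In (M4) and (M5), $x$ is the first entry of $\beta$, and $\beta'=x^z$ if $\beta$ is a point, while $\beta'=(x^z,b'z)$ if $\beta=(x,b')$.
\begin{itemize}
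\item[(M1)] $\alpha\,\beta\mapsto\beta\,\alpha^{\partial\beta}$.
\item[(M2)] $(a,b)\mapsto(ab,b)$, and $(a,b)\mapsto(a,ba)$.
\item[(M3)] $(a_1,b_1)(a_2,b_2)\mapsto(a_1a_2,\,ya_2)(ya_2y^{-1},\,b_2y^{-1})$, where $y=a_2^{-1}b_1$.
\item[(M4)] $U\beta\mapsto U^z\beta'$, where $z=(\partial U)x$.
\item[(M5)] $(a,b)\,\beta\mapsto(a,z^{-1}b)\,\beta'$, where $z=ba^{-1}b^{-1}x$.
\end{itemize}
Applied to free generators, each move is an invertible substitution which preserves the boundary word and the conjugacy classes of the points. (In (M4) and (M5), note that $z$ itself is unchanged.) By the Dehn--Nielsen theorem for punctured surfaces \cite[\S5.7]{ZVC}, an automorphism with these properties is induced by an orientation-preserving homeomorphism. Hence generating vectors connected by moves give equivalent actions, with the same branching data.

By (M1) and its inverse, any item can be moved to the left or to the right {\it unchanged}. The items which it passes are conjugated by its boundary or by the inverse of its boundary.

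\begin{lemma}\label{drag}
Let $U$ be a substring with $\partial U=1$, and suppose that the letters outside $U$ generate $G$. Then, without changing the other items, we can replace $U$ with $U^z$ for any $z\in G$. If $U$ is a single handle $(1,b)$, we can replace it with $(1,1)$.
\end{lemma}

\begin{proof}
Since $\partial U=1$, the string $U$ can pass any item with neither being changed. Let $x$ be a letter of an item $\beta$ outside $U$. Place $U$ just before $\beta$, and use (M2) if necessary to make $x$ the first entry of $\beta$. Then (M4) replaces $U$ with $U^x$, and (M5) replaces $(1,b)$ with $(1,x^{-1}b)$. In each case $z=x$, so $\beta$ is either unchanged or can be restored by (M2). Every element of the finite group $G$ is a product of such letters $x$.
\end{proof}

The next lemma is a crude form of a result of Olson \cite{Ol}.

\begin{lemma}\label{grow}
Let $X$ be a non-empty generating set of a finite group $H$, and let $Y$ be a non-empty proper subset of $H$. Then some $x\in X$ satisfies
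$$|xY\setminus Y|\geq\tfrac1{14}\min\{|X|,\,|Y|,\,|H\setminus Y|\}.$$
\end{lemma}

\begin{proof}
The function $\ell(x)=|xY\setminus Y|$ is unchanged on replacing $Y$ with its complement, so assume that $|Y|\leq|H|/2$. We have $\ell(x^{-1})=\ell(x)$ and $\ell(xx')\leq\ell(x)+\ell(x')$.

Put $S=X\cup X^{-1}\cup\{1\}$ and $j=\lfloor2|Y|/|S|\rfloor$. If $S^{3j}\neq H$, there are elements $y_0,\ldots,y_j$ of word lengths $0,3,\ldots,3j$, and the sets $Sy_i$ are disjoint subsets of $S^{3j+1}$. So whether or not $S^{3j}=H$, we have $|S^{3j+1}|\geq2|Y|$.

Since $\sum_{s\in H}|sY\cap Y|=|Y|^2$, some $s\in S^{3j+1}$ has $\ell(s)\geq|Y|/2$. Hence some $x\in X$ has
$$\ell(x)\geq\frac{|Y|}{2(3j+1)}\geq\frac{|Y|}{2+12|Y|/|X|}\geq\frac{\min\{|X|,|Y|\}}{14}.\qedhere$$
\end{proof}

We now consider strings consisting only of handles, or only of points.

Two strings of handles are {\it similar\/} if they are connected by (M1)--(M3). A string of handles is {\it reduced\/} if no similar string contains a handle $(1,b)$.

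Two strings of points are {\it similar\/} if they are connected by (M1) and by conjugations, by elements of $G$, of substrings with boundary $1$. A string of points is {\it reduced\/} if no similar string has a non-empty substring with boundary $1$.

In both cases, the property of being reduced passes to similar strings and to substrings.

\begin{lemma}\label{reduced}
The reduced strings of each kind form at most $\exp(O(n^{2/3}\log^3n))$ similarity classes.
\end{lemma}

\begin{proof}
A {\it subproduct\/} of $U$ is a product $x_1\cdots x_k$ of letters, taken in order from distinct items of $U$. Let $P(U)$ be the set of values of subproducts, including the empty product $1$.

If $U$ is reduced, then no subproduct with $k\geq1$ equals $1$. To see this, move the chosen items to the left end, unchanged and in order. For points, this gives a substring with boundary $x_1\cdots x_k$. For handles, use (M2) to make each $x_i$ a first entry, and then apply (M3) from right to left. This produces a handle with first entry $x_1\cdots x_k$. In particular $U$ has fewer than $n$ items, since the initial products of its first entries are distinct.

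Next we show that a reduced string $U$ is similar to one with $O(n^{2/3}\log n)$ distinct items. Put $D=n^{1/3}$. We maintain a string $U_1U_2$ similar to $U$, starting with $U_2$ empty. Let $X$ be the set of letters of $U_1$, and put
$$H=\langle X\rangle,\qquad Y=P(U_2)\cap H.$$
If $|X|\leq D$, we stop. Otherwise, note that $1\in Y$, and that $Y$ is disjoint from $X^{-1}$ by the previous paragraph. Thus $|H\setminus Y|>D$, and Lemma~\ref{grow} gives $x\in X$ with
$$|xY\setminus Y|\geq\min\{|Y|,D\}/14.$$
Move an item with letter $x$, unchanged, to the right end of $U_1$, and transfer it to the front of $U_2$. The new set $P(U_2)$ contains $Y\cup xY$, and the new group $H$ is contained in the old one.

While $H$ stays the same, each step increases $|Y|$ by at least $\min\{|Y|,D\}/14$. This can continue for only $O(\log n+n/D)=O(n^{2/3})$ steps. The group $H$ can decrease at most $\log_2n$ times. So the process stops with $O(n^{2/3}\log n)$ items in $U_2$. At that stage $U_1$ has at most $D^2$ distinct items, since an item is determined by its letters.

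We have shown that every reduced string is similar to one with at most $E$ distinct items, where $E=O(n^{2/3}\log n)$. In such a string of length $l$, some item occurs at least $l/E$ times. Move its copies, unchanged, to the left end, where they form a constant run. The rest of the string is reduced and has length at most $l(1-1/E)$, so we can repeat the argument. After at most $E\log n+1$ rounds the whole string consists of constant runs. Each run is specified by an item and a length, in at most $n^3$ ways, and the lemma follows.
\end{proof}

We can now prove Theorem~\ref{T3}. Given a generating vector, choose at most $\log_2n$ items whose letters generate $G$, and move them unchanged to the right end, where they form a string $W$. Use (M1) to arrange the whole vector as $VUW$, where $V$ consists of handles and $U$ of points. The string $W$ will remain fixed. By Lemma~\ref{drag}, we may therefore replace any substring of $V$ or $U$ with a similar one.

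If $V$ is not reduced, produce a handle $(1,b)$ in it. Replace this with $(1,1)$ by Lemma~\ref{drag}, move it to the left end, and remove it from $V$. Repeating this, we reach $(1,1)^{h_0}V'$ with $V'$ reduced.

Number the non-identity classes of $G$ as $C_1,\ldots,C_k$, and fix representatives $y_i\in C_i$. Call $C_i$ {\it available\/} in $U$ if some string similar to $U$ has a substring with boundary $1$ containing a point from $C_i$. If $U$ is not reduced, take the least available $C_i$. Conjugate the corresponding substring so that this point becomes $y_i$, and move the point unchanged to the left end. Then $U$ is similar to $y_iU^*$ for a shorter string $U^*$.

Any class available in $U^*$ is available in $U$. So when we repeat this process with $U^*$, the indices $i$ appear in non-decreasing order. We end with
$$(1,1)^{h_0}\;V'\;y_1^{r_1}\cdots y_k^{r_k}\;U'\;W,$$
where exponents denote repetition, and $V'$ and $U'$ are reduced.

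The numbers $h_0,r_1,\ldots,r_k$ are determined by the branching data together with $V'$, $U'$ and $W$. There are $\exp(O(\log^2n))$ possibilities for $W$, and Lemma~\ref{reduced} bounds the numbers of similarity classes of $V'$ and $U'$. This proves Theorem~\ref{T3}.

\section{\bf Proof of Theorem~1}

Let $G$ act in genus $g$, with $|G|=n\geq2$. By \eqref{RH} we have $2h+r\leq4g/n+4$. Counting all vectors therefore gives
\begin{equation}\label{big}
\log T_G(g)=O(\sqrt g/\log g)\qquad\text{if }n>\sqrt g\log^2g.
\end{equation}
For smaller $n$, note that the classes of the $c_j$ have total weight at most $2g/n+2$, and that they determine $h$. By Lemma~\ref{basic}(a)--(c), the logarithm of the number of branching data is at most
$$(1+n/g)\Phi_G(g)=\Phi_G(g)+O(\log^2g).$$
Theorem~\ref{T3} now gives
\begin{equation}\label{small}
\log T_G(g)\leq\Phi_G(g)+O(g^{1/3}\log^5g)\qquad\text{if }n\leq\sqrt g\log^2g.
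\end{equation}
If $G$ is abelian then $\Phi_G(g)\leq\Phi(g)$, by Lemma~\ref{cong}. It remains to deal with the non-abelian groups. Since non-linear irreducible characters have degree at least $2$,
\begin{equation}\label{classes}
k(G)\leq\frac n4+\frac{3n}{4|G'|}.
\end{equation}

\begin{lemma}\label{sigma}
If $G$ is non-abelian, then either $\sigma(G)\leq47/48$ or $G$ has exponent $4$.
\end{lemma}

\begin{proof}
Let $Z$ be the centre of $G$. Note that $1/w$ equals $2$ on involutions, and is at most $3/2$ on all other non-identity elements.

{\it Case A\/}: $|G'|\geq3$. Here $k(G)\leq n/2$ by \eqref{classes}. Also $|G:Z|\geq6$, since $G/Z$ is not cyclic and $|G:Z|=4$ would force $|G'|=2$. A non-abelian group has at most $3n/4$ solutions of $x^2=1$ (see \cite{Wa}). So the number of classes of involutions is at most $3n/8+|Z|/2\leq11n/24$. Hence
$$\sigma(G)\leq\frac32\cdot\frac12+\frac12\cdot\frac{11}{24}=\frac{47}{48}.$$

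In the remaining cases $|G'|=2$. Then $G'\leq Z$, so $G=P\times Q$, where $P$ is a non-abelian $2$-group and $Q$ is abelian of odd order. We have $|P|\geq8$ and $k(P)\leq5|P|/8$.

{\it Case B\/}: $Q\neq1$. A class with non-trivial component in $Q$ has $1/w\leq6/5$ if its component in $P$ is also non-trivial, and $1/w\leq3/2$ otherwise. Hence
$$\sigma(G)\leq\frac1{|Q|}\cdot\frac54+\Bigl(1-\frac1{|Q|}\Bigr)\Bigl(\frac58\cdot\frac65+\frac18\cdot\frac3{10}\Bigr)<0.95.$$

{\it Case C\/}: $G=P$ has an element of order $8$. Squares are central, and $x\mapsto x^4$ is a homomorphism, whose kernel has order at most $n/2$. This kernel contains a central element $t$ of order $4$. Since $x$ and $xt$ cannot both have square $1$, at most half of the kernel has square $1$. Therefore
$$\frac1n\sum_{x\neq1}\frac1{w(x)}\leq\frac14\cdot2+\frac14\cdot\frac43+\frac12\cdot\frac87<1.41.$$
Non-central classes have size $2$, and $|Z|\leq n/4$. Thus $\sigma(G)<\frac12\cdot1.41+\frac14<0.96$.
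\end{proof}

\begin{lemma}\label{nonab}
There is a constant $\delta_1>0$ such that $\Phi_G(g)\leq(1-\delta_1)\Phi(g)$ for every non-abelian group $G$ acting in a sufficiently large genus $g$.
\end{lemma}

\begin{proof}
If $\sigma(G)\leq47/48$, this follows from Lemma~\ref{basic}(c) and Corollary~\ref{cor}. So suppose that $G$ has exponent $4$. By \eqref{J}, $n/8$ divides $g-1$. Hence the elementary abelian group $A$ of order $n/2$ is admissible. Put $x=2g/n^2$. Then $L=2n\log2\cdot\sqrt x$, and
$$\Phi_A(g)=\varphi(\tfrac n2-1,\tfrac{8g}n)=n\varphi(\tfrac12,4x)-O(\log g).$$
On the other hand, \eqref{classes} and Lemma~\ref{basic}(d) give $\Phi_G(g)\leq n\varphi(\frac58,2x)$.

We claim that for all $x>0$,
\begin{equation}\label{compare}
\varphi(\tfrac58,2x)<\max\bigl\{\varphi(\tfrac12,4x),\;2\log2\cdot\sqrt x\bigr\}.
\end{equation}
At $x=2$ the three quantities are $1.83\ldots$, $1.90\ldots$ and $1.96\ldots$ respectively. The difference $\varphi(\frac12,4x)-\varphi(\frac58,2x)$ tends to $0$ as $x\to0$. Its derivative is
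$$4\log\Bigl(1+\frac1{8x}\Bigr)-2\log\Bigl(1+\frac5{16x}\Bigr),$$
which is positive for $x<\frac14$ and negative for $x>\frac14$. So the difference is positive on $(0,2]$. For $x\geq2$, the function $\varphi(\frac58,2x)/\sqrt x=\sqrt{5/4}\,\psi(16x/5)$ is decreasing, so it stays below $2\log2$. This proves \eqref{compare}.

The ratio of the two sides of \eqref{compare} is continuous, and tends to $0$ as $x\to0$ or $\infty$. It is therefore bounded by a constant less than $1$. Since $\Phi(g)\geq\Phi_A(g)$ and $\Phi(g)\geq L-O(g^{1/4})$, the lemma follows.
\end{proof}

Now sum \eqref{big} and \eqref{small} over the $\exp(O(\log^3g))$ groups which can occur. We obtain $\log T(g)\leq\Phi(g)+O(g^{1/3}\log^5g)$, and the non-abelian groups contribute at most $\exp((1-\delta_1+o(1))\Phi(g))$ classes. Together with Corollary~\ref{cor}, this proves Theorem~\ref{T1}.

\medskip

The equisymmetric strata of the moduli space correspond to the classes of actions which are full automorphism groups \cite{Bro1}. By \cite{Si}, every signature with $2h+r>4$ belongs to a maximal Fuchsian group, so every action with such a signature is equivalent to that of a full automorphism group. There are only $\exp(O(\log^3g))$ other classes. Thus Theorems~\ref{T1} and \ref{T2} also hold for the number of strata.

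\section{\bf Proof of Theorem~2}

By Theorem~\ref{T1} we have $c(g)=\sqrt2\,\Phi(g)/L+o(1)$. Let $A$ attain $\Phi(g)$, and let it have order $n$ and exponent $e$. Recall that $n\asymp\sqrt g$.

\medskip

\noindent(c) Suppose that $g-1$ is squarefree. The integer $n/e$ divides $2(g-1)$, and all its prime factors divide $e$. Hence $n/e\leq2e$, so $e\gg g^{1/4}$. Lemma~\ref{basic}(e) gives $\Phi(g)\leq L+O(g^{3/10})$, and Corollary~\ref{cor} gives the matching lower bound.

\medskip

\noindent(b) Suppose that the condition on smooth divisors holds. Since $\nu(A)$ is an $e$-smooth divisor of $g-1$, and $\nu(A)\geq n/2e$, we must have $e\to\infty$. Lemma~\ref{basic}(e) then gives $\Phi(g)\leq L+o(\sqrt g)$, so $c(g)\to\sqrt2$.

Conversely, suppose that for some fixed $y$ and $\eta>0$, along a subsequence, $g-1$ has a $y$-smooth divisor of size at least $\eta\sqrt g$. Fix a large constant $M>\sqrt2/\eta$. Removing one prime factor at a time, we find a $y$-smooth divisor $b$ of $g-1$ with
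$$\sqrt{2g}/(yM)<b\leq\sqrt{2g}/M.$$
Put $m=\lceil\sqrt{2g}/b\rceil$, and let $B$ be the product of $C_m$ and the abelian group of order $b$ with squarefree exponent.

The exponent $e'$ of $B$ is a multiple of $m$, so $\nu(B)$ divides $b$, and $B$ is admissible. Moreover $M\leq e'\leq C_yM$, where $C_y$ depends only on $y$, and $|B|=(1+O(1/M))\sqrt{2g}$. Since $\psi'(1)=0$, the lower bound in Lemma~\ref{basic}(e) gives
$$\Phi_B(g)\geq L\Bigl(1+\frac1{2e'}-O(M^{-2})-o(1)\Bigr).$$
If $M$ is large enough in terms of $y$, then $\Phi_B(g)/L$ stays above a constant greater than $1$ along the subsequence. Thus $c(g)\not\to\sqrt2$.

\medskip

\noindent(a) By Corollary~\ref{cor} and Lemma~\ref{basic}(c), all limit points lie in $[\sqrt2,2]$. Suppose that $2^k$ divides $g-1$ and that $g\sim4^k$, as happens for $g=4^k+1$. Then $B=C_2^{k+1}$ is admissible, and
$$\Phi_B(g)=\varphi(2^{k+1}-1,\,4g/2^{k+1})\sim4\log2\cdot\sqrt g.$$
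Hence $c(g)\to2$ along such genera.

For the intermediate values, take $k$ large and let $g=2^kq+1$, where $q$ runs through the primes between $2^k$ and $4^k$. The maximising group has order $O(\sqrt g)=O(q)$, which is less than $q^2$, so $q$ does not divide $\nu(A)$. Thus $\Phi(g)$ is the maximum of $\Phi_A(g)$ over the groups with $\nu(A)\mid2^k$, a family independent of $q$.

The ratio of consecutive primes tends to $1$. So by Lemma~\ref{basic}(a), $c(g)$ changes by $o(1)$ as $q$ passes to the next prime. At the first prime $c(g)=2+o(1)$, as shown above. At the last prime $c(g)=\sqrt2+o(1)$, by (b). Hence every point of $[\sqrt2,2]$ is a limit point.

\section{\bf The case where $g=p+1$}

We finish by describing a typical action, in particular for the genera considered in \cite{BJ}.

\begin{corollary}
Let $g\to\infty$ through a sequence satisfying the condition in Theorem~\ref{T2}{\rm(b)}, and fix $\varepsilon>0$. There is a constant $\eta>0$ such that all but a proportion $\exp(-\eta\sqrt g)$ of the classes of actions are by abelian groups $A$ with
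$$(1-\varepsilon)\sqrt{2g}\leq|A|\leq(1+\varepsilon)\sqrt{2g}.$$
If $g=p+1$ with $p$ prime, then each of these groups is cyclic, or is $C_2\times C_m$ with $m\equiv2$ {\rm mod}~$(4)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T1}(b), \eqref{big} and \eqref{small}, we need only consider admissible abelian groups with $\Phi_A(g)\geq L/2$. These have order $n\asymp\sqrt g$. As in Section~6, their exponents tend to infinity, so Lemma~\ref{basic}(e) gives
$$\Phi_A(g)\leq\sqrt{2g}\,\psi(2g/n^2)+o(\sqrt g).$$
The first assertion follows from \eqref{small} and Corollary~\ref{cor}, because $\psi$ has its unique maximum at $1$.

If $g=p+1$, then $\nu(A)$ divides $p$. It cannot equal $p$, since then $p^2$ would divide $|A|$. So $\nu(A)=1$, and the groups with this property are those listed.
\end{proof}

\end{document}
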